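\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\title{The fibres of the Gauss map of a theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every fibre of the Gauss map of an irreducible theta divisor, in a complex abelian variety of dimension $g\geq3$, has dimension at most $g-3$. By examples of Auffarth and Codogni, this bound is optimal. For $g\geq4$ we classify the theta divisors that have infinitely many fibres of dimension $g-3$. Both results come from an inequality, valid for any polarization, between the Kodaira dimension of a divisor and the dimension of its Gauss image.
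\end{abstract}

\maketitle

\section*{Introduction.}

This article determines how large a fibre of the Gauss map of a theta divisor can be. We work over $\mathbb{C}$.

\begin{defn}
Let $D$ be an irreducible ample divisor in an abelian variety $A$ of dimension $g$. Its \textbf{Gauss map}
\[
\gamma:D_{\sm}\rightarrow\PP(T_{0}^{*}A)=\PP^{g-1}
\]
sends a smooth point $x$ to the hyperplane $T_{x}D$, translated to the origin.
\end{defn}

This map is dominant \cite[\S4.4]{BL}. It is finite when $D$ is smooth, and its fibres are finite when $A$ is simple or when $D$ is the theta divisor of a Jacobian. For theta divisors, its degree is studied in \cite{CGS} in connection with the Schottky problem.

Auffarth and Codogni \cite{AC} showed that the fibres need not be finite. For every $g\geq4$ they constructed an irreducible theta divisor whose Gauss map has a fibre of dimension at least $g-3$. Their examples are theta divisors containing abelian subvarieties. Since $\gamma$ is not constant, a fibre has dimension at most $g-2$. This leaves open whether the value $g-2$ occurs, that is, whether $\gamma$ can contract a divisor to a point. We show that it cannot:

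\begin{thm}\label{thm:fibres}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g\geq3$, with $\Theta$ irreducible. Every fibre of the Gauss map of $\Theta$ has dimension at most $g-3$.
\end{thm}

We then find all theta divisors on which this maximum is reached infinitely often:

\begin{thm}\label{thm:classification}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g\geq4$, with $\Theta$ irreducible. The following are equivalent:\\
a) The Gauss map has infinitely many fibres of dimension $g-3$.\\
b) The divisor $\Theta$ contains a translate of an abelian subvariety of dimension $g-2$.\\
c) The variety $A$ contains an abelian surface on which $\Theta$ induces a polarization of type $(1,2)$.\\
More precisely, a prime divisor of $\Theta$ is mapped to a curve by $\gamma$ if and only if it is a translate of an abelian subvariety.
\end{thm}

The first part of the argument applies to any polarization, in the following setting.

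\begin{condition}\label{hyp}
The abelian variety $A$ has dimension $g\geq3$, and $D\subset A$ is an irreducible ample divisor which is normal and has rational singularities. We put $L=\OO_{A}(D)$ and $d=h^{0}(A,L)$.
\end{condition}

By a theorem of Ein and Lazarsfeld \cite[Theorem 1]{EL}, an irreducible theta divisor is normal and has rational singularities. So it satisfies this hypothesis, with $d=1$.

\begin{defn}
Let $F\subset D$ be a prime divisor. Since $D$ is normal, $F^{\circ}=F\cap D_{\sm}$ is not empty. We put
\[
e(F)=\dim\gamma(F^{\circ}),\qquad\kappa(F)=\dim F-\dim\{a\in A:\ F+a=F\}.
\]
\end{defn}

By Ueno's theorem \cite[\S10]{Ueno}, $\kappa(F)$ is the Kodaira dimension of $F$. We prove:

\begin{thm}\label{thm:inequality}
Under Hypothesis \ref{hyp}, every prime divisor $F\subset D$ satisfies
\[
\kappa(F)\leq2\,e(F)+\log_{2}d.
\]
\end{thm}

The logarithm cannot be removed: in every dimension there are examples with $e(F)=0$ and $\kappa(F)=g-2=\log_{2}d-2$. In particular, Theorem \ref{thm:fibres} does not extend to arbitrary polarizations. We do not know whether the coefficient $2$ of $e(F)$ is optimal.

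The idea of the proof is as follows. A contracted divisor singles out an abelian subvariety $B\subset A$. Either $F$ is a union of translates of $B$, or it is swept out by multiple components of fibres of $D\rightarrow A/B$. In the second case, these multiple components force the direct image of the canonical sheaf to have large degree, while that degree is fixed by the polarization. We measure their contribution by base change and semipositivity, as in Kawamata's treatment of the canonical bundle formula \cite{Kawamata}.

\section{The Gauss map along a divisor.}

\subsection{The abelian subvariety tangent to $D$ along $F$.}

\begin{notation}
In Sections 1 and 2, the divisor $D$ satisfies Hypothesis \ref{hyp} and $F\subset D$ is a prime divisor. Tangent spaces to $A$ are identified with $T_{0}A$. For a divisor class $M$ on an abelian variety of dimension $b$, we write $\chi(M)=M^{b}/b!$, which is $1$ if $b=0$. The restriction of $L$ to an abelian subvariety $B$ is denoted by $L_{B}$.
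\end{notation}

Consider the abelian subvarieties $B'\subset A$ such that $T_{0}B'\subset T_{x}D$ for every $x\in F^{\circ}$. This property is preserved by sums, so there is a largest one. We call it $B$, and we put
\[
f:A\rightarrow Q=A/B,\qquad p=\dim Q,\qquad\Gamma=f(F).
\]
We have $p\geq1$. For $t\in Q$, let $B_{t}=f^{-1}(t)$, and let $F_{t}$ be $F\cap B_{t}$ with its reduced structure.

The next lemma uses a familiar observation: a subvariety tangent to a fixed hyperplane generates an abelian subvariety tangent to that hyperplane (compare \cite{Ran}, \cite{Debarre2}).

\begin{lem}\label{lem:gamma}
We have $\dim\Gamma\leq e(F)$ and $p-2\leq\dim\Gamma\leq p-1$.
\end{lem}

\begin{proof}
If $B'$ is an abelian subvariety not contained in $B$, the condition $T_{0}B'\subset T_{x}D$ defines a proper closed subset of $F^{\circ}$. There are countably many such $B'$, so a very general point $x\in F^{\circ}$ lies in none of these subsets.

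Let $G$ be an irreducible component through $x$ of the fibre of $\gamma|_{F^{\circ}}$, and let $B_{G}$ be the abelian subvariety generated by $G-x$. The space $T_{0}B_{G}$ is spanned by the tangent spaces to $G$ at its smooth points, and all of them lie in $T_{x}D$. Hence $B_{G}\subset B$, and $f$ is constant on $G$. Comparing the dimensions of the general fibres of $\gamma|_{F^{\circ}}$ and $f|_{F}$ gives $\dim\Gamma\leq e(F)$.

Since $F$ has codimension $2$ in $A$, we have $\dim\Gamma\geq p-2$. For general $x\in F$, the space $T_{f(x)}\Gamma=df(T_{x}F)$ is contained in the hyperplane $T_{x}D/T_{0}B$ of $T_{0}Q$. Hence $\dim\Gamma\leq p-1$.
\end{proof}

A nef class $M$ on $B$ corresponds to a semipositive Hermitian form, whose rank we call the \textbf{rank} of $M$. The kernel of this form is the tangent space of an abelian subvariety $K(M)^{0}$, and $M$ is the pull-back of an ample class on $B/K(M)^{0}$. Every effective divisor of class $M$ is invariant under $K(M)^{0}$ \cite[\S3.3]{BL}.

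\begin{prop}\label{prop:cases}
One of the following holds.\\
a) We have $F=f^{-1}(\Gamma)$. In this case $\kappa(F)\leq e(F)$.\\
b) We have $B\neq0$, the variety $\Gamma$ is an ample divisor on $Q$, and $e(F)=p-1$. For general $t\in\Gamma$, both $D|_{B_{t}}$ and $F_{t}$ are divisors on $B_{t}$, and
\[
D|_{B_{t}}\geq2F_{t}.
\]
If $\nu$ is the rank of the class $M$ of $F_{t}$ in $B$, then $\kappa(F)\leq p+\nu-2$.
\end{prop}

\begin{proof}
If $\dim\Gamma=p-2$, then $F=f^{-1}(\Gamma)$. So $F$ is invariant under $B$, and $\kappa(F)\leq\dim\Gamma\leq e(F)$.

Suppose that $\dim\Gamma=p-1$. Then $B\neq0$, because $F$ has codimension $2$. For general $x\in F$, the inclusion used in Lemma \ref{lem:gamma} is an equality:
\[
T_{x}D=df^{-1}(T_{f(x)}\Gamma).
\]
Thus $\gamma|_{F^{\circ}}$ factors rationally through $\Gamma$, and $e(F)=p-1$. If $\Gamma$ were invariant under a non-zero abelian subvariety $Q_{1}\subset Q$, then $f^{-1}(Q_{1})$ would be tangent to $D$ along $F^{\circ}$, against the maximality of $B$. So $\Gamma$ has finite stabilizer and is ample.

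The divisor $D$ is irreducible and ample, so it does not contain $f^{-1}(\Gamma)$. For general $t\in\Gamma$, it therefore cuts a divisor on $B_{t}$, and $F_{t}$ is a non-zero divisor on $B_{t}$ whose class $M$ does not depend on $t$. The derivatives of a local equation of $D$ in the directions of $B$ vanish on $F^{\circ}$, hence on $F$. This gives $D|_{B_{t}}\geq2F_{t}$.

Finally, $K(M)^{0}$ preserves the general $F_{t}$, hence $F$. It has dimension $g-p-\nu$, so $\kappa(F)\leq p+\nu-2$.
\end{proof}

\subsection{Eigenvalues of a nef class.}

\begin{lem}\label{lem:eigen}
Let $H$ be an ample class and $M$ a nef class of rank $\nu\geq1$ on an abelian variety $X$. Let $\lambda_{1},\dots,\lambda_{\nu}$ be the non-zero eigenvalues of $M$ with respect to $H$. Then
\[
\chi(H+sM)=\chi(H)\prod_{i=1}^{\nu}(1+s\lambda_{i}),
\]
and $\chi(H)\lambda_{1}\cdots\lambda_{\nu}$ is a positive integer divisible by $\chi(H|_{K(M)^{0}})$.
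\end{lem}

\begin{proof}
The formula follows by diagonalizing the two Hermitian forms simultaneously. Let $b=\dim X$, and let $\overline{M}$ be the ample class induced by $M$ on $X/K(M)^{0}$. The coefficient of $s^{\nu}$ is
\[
\frac{H^{b-\nu}\cdot M^{\nu}}{(b-\nu)!\,\nu!}=\chi(H|_{K(M)^{0}})\,\chi(\overline{M}).\qedhere
\]
\end{proof}

\section{Multiple components of the fibres of $D\rightarrow Q$.}

\subsection{The degree of a direct image.}

We assume in this subsection that we are in case b) of Proposition \ref{prop:cases}. The class $L_{B}-2M$ is effective, hence nef, so $L_{B}-M$ is ample. We put
\[
n=\chi(L_{B}),\qquad\rho=\chi(L_{B})-\chi(L_{B}-M).
\]
Thus $\rho$ is the number of conditions that $F_{t}$ imposes on the sections of any line bundle of class $L_{B}$ on $B_{t}$.

We use the semipositivity theorem of Fujita \cite{Fujita} (see also \cite[Theorem III]{Viehweg}): if $h:X\rightarrow C$ is a surjective morphism from a smooth projective variety to a smooth projective curve, then $h_{*}\omega_{X/C}$ is nef. The same then holds for $h_{*}(\omega_{X/C}\otimes\alpha)$ when $\alpha$ is a torsion line bundle on $X$. Indeed, this sheaf is a direct summand of the direct image attached to the \'etale cover defined by $\alpha$.

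Fix a torsion line bundle $\alpha$ on $A$ whose restriction to $B$ is not trivial. The sheaf
\[
\EE=f_{*}(L\otimes\alpha)
\]
is locally free of rank $n$, and its formation commutes with base change.

\begin{lem}\label{lem:c1}
The class $c_{1}(\EE)$ is ample, and $\chi(c_{1}(\EE))=n^{p-1}d$.
\end{lem}

\begin{proof}
Let $P\subset A$ be the abelian subvariety complementary to $B$ with respect to $L$. The isogenies $B\times P\rightarrow A$ and $P\rightarrow Q$ have the same degree $\delta$. The pull-back of $L$ to $B\times P$ is $L_{B}\boxtimes L_{P}$, so $\delta d=n\chi(L_{P})$. By base change, the pull-back of $\EE$ to $P$ is $((L\otimes\alpha)|_{P})^{\oplus n}$. Hence $c_{1}(\EE)$ is ample and $\delta\chi(c_{1}(\EE))=n^{p}\chi(L_{P})$.
\end{proof}

\begin{prop}\label{prop:degree}
We have $\rho\,\Gamma\cdot c_{1}(\EE)^{p-1}\leq2\,c_{1}(\EE)^{p}$.
\end{prop}

\begin{proof}
Let $C\subset Q$ be the intersection of $p-1$ general members of a very ample multiple of $\det\EE$. If $p=1$, this means $C=Q$. The curve $C$ is smooth and meets $\Gamma$ in $\Gamma\cdot C$ distinct points, at each of which the conclusions of Proposition \ref{prop:cases} b) hold. The morphism $D\rightarrow Q$ is surjective, because $D$ is ample and $B\neq0$. By Bertini's theorems, $D_{C}=D\times_{Q}C$ is irreducible and normal, with rational singularities. For the last point, note that rational Gorenstein singularities are the same as canonical Gorenstein singularities, and apply \cite[Lemma 5.17]{KM}.

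Choose a connected double cover $\tau:C'\rightarrow C$ branched at every point of $C\cap\Gamma$, and possibly at other points. Put
\[
A'=A\times_{Q}C',\qquad D'=D\times_{Q}C',
\]
and let $f':A'\rightarrow C'$ be the projection. We keep the names $L$ and $\alpha$ for their pull-backs. The variety $A'$ is smooth and $\omega_{A'/C'}$ is trivial. The divisor $D'\subset A'$ is finite, flat and generically \'etale over $D_{C}$. It is therefore reduced, and its components dominate $C'$.

By adjunction, we have an exact sequence
\[
0\rightarrow\alpha\rightarrow L\otimes\alpha\rightarrow\omega_{D'/C'}\otimes\alpha\rightarrow0.
\]
The bundle $\alpha$ has no cohomology on the fibres of $f'$, so
\[
f'_{*}(\omega_{D'/C'}\otimes\alpha)=\tau^{*}(\EE|_{C}).
\]

Let $\mu:X\rightarrow D'$ be a resolution and let $h=f'\circ\mu$. We have $\mu_{*}\omega_{X}=\mathcal{J}\omega_{D'}$ for an ideal $\mathcal{J}$ contained in the conductor of the normalization of $D'$. This gives an inclusion
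\[
\mathcal{F}=h_{*}(\omega_{X/C'}\otimes\alpha)\subset\tau^{*}(\EE|_{C}).
\]
Away from the ramification points of $\tau$, the divisor $D'$ has rational singularities, and the inclusion is an equality.

Now let $t\in C\cap\Gamma$, and let $t'\in C'$ be the point above $t$. We identify the fibre of $f'$ over $t'$ with $B_{t}$. At a point $x\in F_{t}$, the differential of $A'\rightarrow A$ has image $T_{0}B$, because $\tau$ is ramified at $t'$. The differential of a local equation of $D$ vanishes on this image. Hence $D'$ is singular along $F_{t}$.

Since $F_{t}$ has codimension one in $D'$, the divisor $D'$ is not normal along any component of $F_{t}$. So $\mathcal{J}$ vanishes on $F_{t}$. The image of $\mathcal{F}$ in the fibre
\[
\tau^{*}(\EE|_{C})\otimes\mathbb{C}(t')=H^{0}(B_{t},L\otimes\alpha)
\]
therefore consists of sections vanishing on $F_{t}$, and it has codimension at least $\rho$. Summing over the points $t$, and applying semipositivity to each component of $X$, we get
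\[
0\leq\deg\mathcal{F}\leq2\,c_{1}(\EE)\cdot C-\rho\,\Gamma\cdot C.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rho}
We have $\rho^{p}\leq2^{p}n^{p-1}d$.
\end{cor}

\begin{proof}
Apply the inequality of arithmetic and geometric means to the eigenvalues of $\Gamma$ with respect to $c_{1}(\EE)$. Together with Proposition \ref{prop:degree}, it gives
\[
\frac{2}{\rho}\geq\frac{\Gamma\cdot c_{1}(\EE)^{p-1}}{c_{1}(\EE)^{p}}\geq\left(\frac{\chi(\Gamma)}{\chi(c_{1}(\EE))}\right)^{1/p}.
\]
Since $\Gamma$ is ample, $\chi(\Gamma)\geq1$. We conclude by Lemma \ref{lem:c1}.
\end{proof}

\subsection{The Kodaira dimension of a contracted divisor.}

Still in case b), let $\lambda_{1},\dots,\lambda_{\nu}$ be the non-zero eigenvalues of $M$ with respect to $L_{B}$. By Lemma \ref{lem:eigen},
\[
m=n\lambda_{1}\cdots\lambda_{\nu}
\]
is a positive integer.

\begin{prop}\label{prop:numerical}
If $\nu\geq p$, then $d\geq m\,2^{\nu-p}(1-2^{-\nu})^{p}$.
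\end{prop}

\begin{proof}
Since $L_{B}-2M$ is nef, we have $0<\lambda_{i}\leq\frac12$. Let $\lambda\leq\frac12$ be the geometric mean of the $\lambda_{i}$, so that $m=n\lambda^{\nu}$. The geometric means of the $\lambda_{i}$ and of the $1-\lambda_{i}$ have sum at most $1$. Hence
\[
\frac{\rho}{n}=1-\prod_{i=1}^{\nu}(1-\lambda_{i})\geq1-(1-\lambda)^{\nu}\geq2\lambda(1-2^{-\nu}).
\]
The last step uses the concavity of $x\mapsto1-(1-x)^{\nu}$ on $[0,\frac12]$. Corollary \ref{cor:rho} now yields
\[
d\geq n\left(\frac{\rho}{2n}\right)^{p}\geq m\,\lambda^{p-\nu}(1-2^{-\nu})^{p}\geq m\,2^{\nu-p}(1-2^{-\nu})^{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
In case a) of Proposition \ref{prop:cases}, we already have $\kappa(F)\leq e(F)$. In case b),
\[
\kappa(F)\leq p+\nu-2=2e(F)+\nu-p.
\]
This suffices if $\nu\leq p$. If $\nu>p$, Proposition \ref{prop:numerical} gives
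\[
d\geq2^{\nu-p}(1-p2^{-\nu})=2^{\nu-p}-p2^{-p}>2^{\nu-p}-1.
\]
As $d$ is an integer, $d\geq2^{\nu-p}$.
\end{proof}

For $d=1$, this proof shows:

\begin{cor}\label{cor:theta}
If $D$ is an irreducible theta divisor, then $\kappa(F)\leq2e(F)$. In case b) of Proposition \ref{prop:cases} we have moreover $\nu\leq p$.
\end{cor}

\section{Theta divisors with large fibres.}

From now on, except in Example \ref{ex:log}, $D=\Theta$ is an irreducible theta divisor, defined by a section $\theta$ of $L$.

\subsection{Abelian subvarieties contained in $\Theta$.}\label{sub:complementary}

We recall some facts on complementary subvarieties (\cite[\S12.1]{BL}, \cite[\S9]{Debarre1}). Let $X\subset A$ be an abelian subvariety other than $0$ and $A$, and let $P$ be its complement. Then $\chi(L_{X})=\chi(L_{P})$; we call this number $n$. The group $X\cap P$ has order $n^{2}$ and is the kernel $K(L_{P})$ of the polarization of $P$. If $n=1$, then $(A,\Theta)$ is the polarized product of $X$ and $P$, and $\Theta$ is reducible. Hence
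\begin{equation}\label{eq:indec}
\chi(L_{X})\geq2\quad\text{for every abelian subvariety }X\neq0,A.
\end{equation}

There are bases $s_{1},\dots,s_{n}$ of $H^{0}(X,L_{X})$ and $t_{1},\dots,t_{n}$ of $H^{0}(P,L_{P})$ such that
\begin{equation}\label{eq:theta}
\theta(x+y)=\sum_{i=1}^{n}s_{i}(x)t_{i}(y)\qquad(x\in X,\ y\in P).
\end{equation}
It follows that $X+y\subset\Theta$ if and only if $y$ is a base point of $|L_{P}|$. Abelian subvarieties of this kind are the source of the examples of \cite{AC}. The system $|L_{P}|$ has no fixed component $G$, since otherwise the ample irreducible divisor $\Theta$ would be equal to $X+G$.

For a base point $y$, let $W_{y}\subset T_{0}^{*}P$ be the span of the differentials $dt_{i}(y)$. We identify $T_{0}^{*}P$ with the space of linear forms on $T_{0}A$ that vanish on $T_{0}X$.

\begin{lem}\label{lem:span}
Let $y$ be a base point of $|L_{P}|$. Then $X+y$ meets $\Theta_{\sm}$ if and only if $W_{y}\neq0$. In that case, the linear span of $\gamma((X+y)\cap\Theta_{\sm})$ is $\PP(W_{y})$.
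\end{lem}

\begin{proof}
By (\ref{eq:theta}), we have $d\theta(x+y)=\sum s_{i}(x)\,dt_{i}(y)$, and the $s_{i}$ are linearly independent.
\end{proof}

\begin{prop}\label{prop:abelian}
Suppose that $g\geq3$ and $\dim X=g-2$. Then $\Theta$ contains a translate of $X$ if and only if $L_{P}$ has type $(1,2)$. The Gauss image of such a translate is a dense subset of a line.
\end{prop}

\begin{proof}
Here $P$ is a surface and $|L_{P}|$ has no fixed component. Such a system has base points exactly when it has type $(1,2)$ \cite[\S10.1]{BL}. In that case its base scheme has length $L_{P}^{2}=4$, and it is invariant under the group $K(L_{P})$ of order $4$. So it consists of four reduced points. At each of them $\dim W_{y}=2$, and Lemma \ref{lem:span} applies.
\end{proof}

\subsection{The dimension of the fibres.}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Suppose that a fibre has a component of dimension $g-2$. Its closure is a prime divisor $F\subset\Theta$ with $e(F)=0$. By Corollary \ref{cor:theta} we have $\kappa(F)=0$, so $F$ is a translate of an abelian subvariety. Proposition \ref{prop:abelian} then gives $e(F)=1$, a contradiction.
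\end{proof}

\begin{cor}
If $g\geq3$, then $\Theta$ cuts a reduced divisor on every translate of an abelian subvariety of dimension $g-1$.
\end{cor}

\begin{proof}
Let $X$ be such a subvariety. A multiple component of $\Theta|_{X+a}$ would be a prime divisor $F\subset\Theta$ with $T_{x}\Theta=T_{0}X$ for all $x\in F^{\circ}$.
\end{proof}

\subsection{Infinitely many fibres of dimension $g-3$.}

Suppose that $g\geq4$, and let $F\subset\Theta$ be a prime divisor with $e(F)=1$. By Corollary \ref{cor:theta}, $\kappa(F)\leq2$. We exclude the values $2$ and $1$ in turn.

\begin{lem}\label{lem:kappa2}
We have $\kappa(F)\neq2$.
\end{lem}

\begin{proof}
If $\kappa(F)=2$, we are in case b) of Proposition \ref{prop:cases}, with $p=2$ and $\nu\geq2$. By Corollary \ref{cor:theta}, $\nu=2$. Proposition \ref{prop:numerical} reads $1\geq\frac{9}{16}m$, so $m=1$. By Lemma \ref{lem:eigen} and (\ref{eq:indec}), this forces $K(M)^{0}=0$. Thus $\dim B=2$ and $g=4$.

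For general $t\in\Gamma$, the Gauss map is constant on $F_{t}\cap\Theta_{\sm}$. The bundle $\gamma^{*}\OO(1)$ is the restriction of the ample bundle $L$, so the complete curve $F_{t}$ must meet the singular locus of $\Theta$. These curves are pairwise disjoint, so the singular locus is infinite.

By Beauville's results \cite{Beauville}, an indecomposable principally polarized abelian fourfold whose theta divisor has infinitely many singular points is a hyperelliptic Jacobian. But the Gauss map of a Jacobian has finite fibres. Indeed, a smooth point of $\Theta$ corresponds to an effective divisor of degree $g-1$ on the curve, and this divisor is contained in the canonical divisor given by the Gauss image of the point. This contradicts $e(F)<\dim F$.
\end{proof}

\begin{lem}\label{lem:kappa1}
We have $\kappa(F)\neq1$.
\end{lem}

\begin{proof}
Suppose that $\kappa(F)=1$. The neutral component $X$ of the stabilizer of $F$ has dimension $g-3\geq1$. The divisor $F$ is the inverse image of an irreducible curve $C\subset A/X$ which is not a translate of an elliptic curve. We use the notation of \S\ref{sub:complementary}. The variety $P$ is a threefold, and the isogeny $P\rightarrow A/X$ has degree $n^{2}$. The inverse image $\widetilde{C}\subset P$ of $C$ lies in the base locus of $|L_{P}|$.

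Let $y$ be a general point of a component of $\widetilde{C}$. The space $W_{y}$ is non-zero and is contained in the two-dimensional conormal space of $\widetilde{C}$ at $y$. If these two spaces were equal, Lemma \ref{lem:span} would show that the closure of $\gamma(F^{\circ})$ contains the projectivized conormal space. This line moves with $y$, because the tangent direction of $C$ is not constant, and we would have $e(F)\geq2$. So $\dim W_{y}=1$.

Two general members of $|L_{P}|$ therefore meet in a curve and are tangent along $\widetilde{C}$. Each component of $\widetilde{C}$ has multiplicity at least $2$ in their intersection, whence
\begin{equation}\label{eq:bezout}
2\,L_{P}\cdot\widetilde{C}\leq L_{P}^{3}=6n.
\end{equation}

We now bound the degree of $\widetilde{C}$ from below. The quotient $A/X=P/K(L_{P})$ is the dual of $P$. So $H_{2}(A/X,\ZZ)=H^{2}(P,\ZZ)$, and $[C]$ defines a nef divisor class $N$ on $P$. Its rank $r$ is the dimension of the span of the tangent lines to $C$, so $r\in\{2,3\}$. Let $\lambda_{1},\dots,\lambda_{r}$ be its non-zero eigenvalues with respect to $L_{P}$. Their sum is the integral over $C$ of the invariant form representing $L_{P}$, namely $n^{-2}L_{P}\cdot\widetilde{C}$. By (\ref{eq:bezout}),
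\[
\lambda_{1}+\dots+\lambda_{r}\leq\frac{3}{n}.
\]

If $r=3$, Lemma \ref{lem:eigen} gives $n\lambda_{1}\lambda_{2}\lambda_{3}\geq1$. Hence $3n^{-1/3}\leq3/n$, and $n=1$.

If $r=2$, then $K(N)^{0}$ is an elliptic curve, and Lemma \ref{lem:eigen} with (\ref{eq:indec}) gives $n\lambda_{1}\lambda_{2}\geq2$. Hence $2\sqrt{2/n}\leq3/n$, that is, $n\leq9/8$.

Both conclusions contradict (\ref{eq:indec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Lemmas \ref{lem:kappa2} and \ref{lem:kappa1}, a prime divisor $F$ with $e(F)=1$ is a translate of an abelian subvariety. Proposition \ref{prop:abelian} gives the converse, as well as the equivalence of b) and c).

If b) holds, there is a prime divisor $F$ with $e(F)=1$. The fibres of $\gamma$ over the infinite set $\gamma(F^{\circ})$ have dimension at least $g-3$, hence exactly $g-3$ by Theorem \ref{thm:fibres}. So a) holds.

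Conversely, assume a). Let $Z\subset\Theta_{\sm}$ be the union of the components of dimension $g-3$ of the fibres of $\gamma$. This set is closed, by Theorem \ref{thm:fibres} and the semicontinuity of fibre dimension. It is a proper subset, because $\gamma$ is generically finite and $g-3\geq1$. It contains infinitely many subvarieties of dimension $g-3$ lying in distinct fibres, so one of its components has dimension $g-2$ and contains infinitely many of them. The closure $F$ of that component satisfies $e(F)=1$, and b) follows.
\end{proof}

\subsection{Examples.}

For completeness, we first give the construction, in the manner of \cite{AC}, which shows that Theorem \ref{thm:fibres} is optimal.

\begin{example}
Let $g\geq4$. Take simple, non-isogenous polarized abelian varieties $X$ of dimension $g-2$ and type $(1,\dots,1,2)$, and $P$ of dimension $2$ and type $(1,2)$. The kernels of both polarizations are isomorphic to $(\ZZ/2\ZZ)^{2}$. Let $A$ be the quotient of $X\times P$ by the graph of an isomorphism between these kernels. The product polarization descends to a principal polarization $\Theta$ on $A$.

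The only non-zero proper abelian subvarieties of $A$ are $X$ and $P$, and $\Theta$ is not principal on either. Hence $\Theta$ is irreducible. If $y$ is a base point of $|L_{P}|$, the Gauss map is given on $X+y$ by the pencil $|L_{X}|$, whose members have dimension $g-3$.
\end{example}

The second example shows that the term $\log_{2}d$ in Theorem \ref{thm:inequality} is needed.

\begin{example}\label{ex:log}
Let $g\geq3$, and let $(B,\Xi)$ be a principally polarized abelian variety of dimension $g-1$ with smooth theta divisor $\Xi=\{\sigma=0\}$. Let $s$ be a general section of the globally generated bundle $\OO_{B}(2\Xi)$. Let $E$ be an elliptic curve, and let $t_{1},t_{2}$ be a general basis of sections of a line bundle of degree $2$ on $E$. Consider the ample divisor
\[
D=\{\sigma^{2}t_{1}+s\,t_{2}=0\}\subset B\times E,
\]
for which $d=2^{g}$.

By Bertini's theorem, $D$ is smooth outside $\{\sigma=t_{2}=0\}$. On this locus it is singular exactly where $s=0$, and there it has a transversal ordinary double point. So $D$ is normal and has rational singularities. It is connected, hence irreducible, and Hypothesis \ref{hyp} holds.

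If $y$ is a zero of $t_{2}$, the prime divisor $F=\Xi\times\{y\}$ satisfies $T_{x}D=T_{0}B$ for all $x\in F^{\circ}$. Therefore
\[
e(F)=0,\qquad\kappa(F)=g-2=\log_{2}d-2.
\]
\end{example}

\end{document}
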